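\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Eb}{\mathbb E}
\newcommand{\Xc}{\mathcal X}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\Qs}{Q_{\rm Sym}}
\newcommand{\op}{{\rm op}}
\newcommand{\veps}{\varepsilon}

\title{Quotients of successive radii}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

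\begin{abstract}
The Perel'man--Pukhov problem asks for the largest quotient $R_j/r_i$ of the outer and inner successive radii of a convex body in $\R^n$, where $i+j=n+1$. The conjectured maximizers are the regular simplex and, among symmetric bodies, the cube and the regular cross-polytope. We determine the order of the largest quotient for all $n$ and $i$: the regular simplex is optimal up to the factor $3/\sqrt2$, and up to a factor $1+o(1)$ when $j=o(n)$. We then disprove the symmetric conjecture in every nontrivial case, that is, for all $2\le i\le n-1$. We also show that the inequality $d_m\le\sqrt{m+1}\,b_m$ between Kolmogorov and Bernstein widths of symmetric sets in Hilbert space fails for every $m\ge1$, by a factor which does not tend to one. The proofs use enclosing ellipsoids of minimal volume and the loss of inradius caused by the non-scalability of a basis.
\end{abstract}

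\maketitle

\section{Introduction}\label{sec:intro}
A convex set which contains a large ball of dimension $m+1$ cannot be close to an affine subspace of dimension $m$. This observation is a standard source of lower bounds in approximation theory, where it says that Bernstein widths are at most Kolmogorov widths (see \cite{pin}). It is natural to ask how much such a lower bound can lose. In Euclidean space this question is known as the Perel'man--Pukhov problem.

Our approach has parallels in the study of scalable frames, that is, of spanning systems which become tight frames when their vectors are rescaled. Chen, Kutyniok, Okoudjou, Philipp, and Wang \cite{ckopw} attach to a unit norm frame $\Phi=\{\varphi_k\}$ the polytope
$$
K_\Phi:=\co\{\pm\varphi_k\}
$$
and measure the failure of scalability by the volume of its minimal ellipsoid. They also show, by averaging over random signs, that for a non-scalable unit norm basis of $\R^n$ the inradius of $K_\Phi$ is smaller than $1/\sqrt n$ \cite[Theorem 4.4 and Lemma 4.5]{ckopw}. Similar devices appear below for radii of intermediate dimension.

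\subsection{Successive Radii of Convex Bodies}
By a \emph{convex body} we mean a compact convex set $K\subset\R^n$ with nonempty interior. It is \emph{symmetric} if $K=-K$. For a linear subspace $F$, let $P_F$ be the orthogonal projection onto $F$ and $B_F$ the unit ball of $F$. For $F\ne\{0\}$ we put
$$
\rho(K,F):=\max\{\rho : z+\rho B_F\subset K\text{ for some }z\in\R^n\}.
$$
With $R(\cdot)$ denoting the circumradius, the \emph{inner} and \emph{outer successive radii} of $K$ are
$$
r_i(K):=\max_{\dim F=i}\rho(K,F),\qquad R_j(K):=\min_{\dim L=j}R(P_LK).
$$
Throughout the paper, $1\le i\le n$ and
$$
j:=n+1-i.
$$
Then $R_j(K)$ is the smallest number such that $K$ lies within that distance of an affine subspace of dimension $i-1$. Thus $R_j(K)$ is the Kolmogorov width $d_{i-1}(K)$, while $r_i(K)$ is the Bernstein width $b_{i-1}(K)$. The quantities of interest are
$$
Q(n,i):=\sup_K\frac{R_j(K)}{r_i(K)},\qquad \Qs(n,i):=\sup_{K=-K}\frac{R_j(K)}{r_i(K)}.
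$$

\subsection{How Large is the Quotient?}
The values $Q(n,1)$ and $Q(n,n)$ are given by the theorems of Jung and of Steinhagen \cite{ste}, and $\Qs(n,1)=\Qs(n,n)=1$. For the other indices there are two conjectures, both recorded in \cite{gm13,gm17}.

\begin{itemize}
\item \emph{General Bodies.} The regular simplex is expected to attain $Q(n,i)$. Its quotient is at least
$$
T(n,i):=\sqrt{\frac{j\,i(i+1)}{n+1}}.
$$
Pukhov \cite{puk} and Perel'man \cite{per} proved
\begin{equation}\label{e:pp}
Q(n,i)\le i+1,
\end{equation}
which has the right order if $j$ is proportional to $n$. Improvements for $i=2$ can be found in \cite{per,gm17}. Recently, Gonz\'alez Merino, Mar\'in Gimeno, and Runge \cite{gmr} obtained, among other estimates,
\begin{equation}\label{e:gmr}
Q(n,i)\le 2^{j-1}\sqrt{j(i+1)},
\end{equation}
which has the right order if $j$ is bounded. Between these regimes the order was left open. For $j=\lceil\log_2n\rceil$, for instance, both bounds exceed $T(n,i)$ by a factor of order at least $\sqrt{n/\log n}$.

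\item \emph{Symmetric Bodies.} Here the cube and the regular cross-polytope are expected to be extremal, which amounts to
\begin{equation}\label{e:conj}
\Qs(n,i)=\sqrt{\frac{ij}{n}}.
\end{equation}
This would imply the dimension-free inequality
\begin{equation}\label{e:mh}
d_m(K)\le\sqrt{m+1}\;b_m(K)
\end{equation}
for symmetric bodies, with the factor suggested by Mityagin and Henkin \cite{mh} (see also \cite{pin}). Pukhov \cite{puk} proved $\Qs(n,i)\le\sqrt{e\min\{i,j\}}$, so that \eqref{e:conj} and \eqref{e:mh} hold up to absolute constants.
\end{itemize}

\subsection{Our Contributions}
We obtain three results. The first determines the order of $Q(n,i)$ for all $n$ and $i$. Theorems \ref{t:order} and \ref{t:asym} give
$$
Q(n,i)\le\min\left\{\sqrt{e\,j(n+1)},\ \sqrt{j(n+1)}+2.1\,j\right\},
$$
and we conclude in Corollary \ref{c:simplex} that
$$
T(n,i)\le Q(n,i)\le\frac3{\sqrt2}\,T(n,i),\qquad\text{and}\qquad\frac{Q(n,i)}{T(n,i)}\to1\ \text{ as }\ \frac jn\to0.
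$$
The second result is that \eqref{e:conj} is false whenever $2\le i\le n-1$ (Theorem \ref{t:all}). The third is that \eqref{e:mh} is false for every $m\ge1$, and stays false if its right hand side is multiplied by a certain absolute constant larger than one (Theorem \ref{t:mh}).

Several ingredients are borrowed. The exchange step in Proposition \ref{p:cyl} is a volume argument of the kind behind Pukhov's factor $\sqrt e$. Lemma \ref{l:contact} and the use of balanced signs adapt the classical proof of Steinhagen's theorem. We also use a theorem of Ball and Prodromou \cite{bp} on Parseval frames and Krivine's way of producing correlated signs \cite{kri}.

\subsection{Impact and Limitations}
\begin{itemize}
\item \emph{General Bodies:} The conjecture on the simplex is reduced to a question about a factor between $1$ and $2.13$. We do not decide whether the simplex is exactly extremal.
\item \emph{Symmetric Bodies:} The constant $\sqrt e$ in Pukhov's inequality cannot be replaced by $1$, even asymptotically. We do not find the best constant, nor the exact value of $\Qs(n,i)$.
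\item \emph{Frames:} Near an orthonormal basis, non-scalability lowers the inradius of $K_\Phi$ to first order. This quantifies \cite[Theorem 4.4]{ckopw}; see Remark \ref{r:frames}.
\end{itemize}

\subsection{Outline}
Section \ref{sec:prop} collects what we need to know about the outer and the inner radii separately. The two are compared for general bodies in Section \ref{sec:gen} and for symmetric bodies in Section \ref{sec:sym}.

\section{Properties of the successive radii}\label{sec:prop}
In this section $K\subset\R^n$ is a convex body with support function $h_K(a)=\max_{x\in K}\ip ax$, and
$$
w_K(a):=\tfrac12\big(h_K(a)+h_K(-a)\big)
$$
is half the length of the interval $\{\ip ax:x\in K\}$. The eigenvalues of a symmetric matrix $X$ are written $\lambda_1(X)\ge\dots\ge\lambda_n(X)$, and $X\preceq Y$ means that $Y-X$ is positive semidefinite.

\subsection{The Minimal Cylinder}
We first replace the minimal ellipsoid by an object adapted to $R_j$. Let $\Xc(K)$ be the set of positive semidefinite matrices $X$ for which there is a center $c\in\R^n$ with
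$$
\ip{X(x-c)}{x-c}\le1\quad\text{for all }x\in K.
$$
Its singular elements describe the ellipsoidal cylinders containing $K$.

\begin{lemma}\label{l:cyl}
The set $\Xc(K)$ is compact and convex, and it contains a positive definite matrix. Moreover, the following hold:
\begin{enumerate}
\item[(i)] If $X\in\Xc(K)$ and $0\preceq Y\preceq X$, then $Y\in\Xc(K)$.
\item[(ii)] If $w_K(a)\le1$, then $aa^T\in\Xc(K)$.
\item[(iii)] If $X\in\Xc(K)$, then $\lambda_j(X)R_j(K)^2\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Small positive multiples of $I$ belong to $\Xc(K)$. Every $X\in\Xc(K)$ satisfies $\ip{Xv}v\le4$ on $K-K$, which is a neighborhood of the origin, so $\Xc(K)$ is bounded. Replacing $X^{1/2}c$ by its nearest point in $X^{1/2}K$ does not increase its distance to any point of $X^{1/2}K$. Hence the center can always be taken in $K$, and $\Xc(K)$ is closed.

For convexity, let $q$ be a convex combination of two functions $\ip{X_l(x-c_l)}{x-c_l}$, $l=1,2$, which are at most one on $K$. Let $X$ be the same combination of $X_1$ and $X_2$. As a nonnegative quadratic polynomial, $q$ attains its minimum at some point $c$. Then $\ip{X(x-c)}{x-c}=q(x)-q(c)\le1$ on $K$.

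Statement (i) is clear. For (ii), choose $c$ so that $\ip ac$ is the midpoint of $\{\ip ax:x\in K\}$. For (iii), let $L$ be spanned by eigenvectors for the $j$ largest eigenvalues. Then $\lambda_j(X)P_L\preceq X$, so $\lambda_j(X)R(P_LK)^2\le1$.
\end{proof}

We put $\kappa_1:=1$ and $\kappa_j:=j^j/(j-1)^{j-1}$ for $j\ge2$. Note that $\kappa_j<ej$.

\begin{proposition}\label{p:cyl}
There is a subspace $F$ of dimension $i$ such that
\begin{equation}\label{e:cyl}
R_j(K)\,\|P_Fa\|_2\le\sqrt{\kappa_j}\;w_K(a)\quad\text{for all }a\in\R^n.
\end{equation}
\end{proposition}
\begin{proof}
Choose $X\in\Xc(K)$ which maximizes $\lambda_1(X)\cdots\lambda_j(X)$. The maximum is positive. Write $X=\sum_l\lambda_lf_lf_l^T$ with $\lambda_l=\lambda_l(X)$ and an orthonormal basis $\{f_l\}$, and let $F$ be the span of $f_j,\dots,f_n$.

By homogeneity we may assume $w_K(a)=1$. Lemma \ref{l:cyl} shows that
$$
Y:=\Big(1-\frac1j\Big)\sum_{l<j}\lambda_lf_lf_l^T+\frac1j\,aa^T\in\Xc(K).
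$$
The product of the $j$ largest eigenvalues of $Y$ is the Gram determinant of the $j$ vectors $\sqrt{(1-1/j)\lambda_l}\,f_l$, $l<j$, and $a/\sqrt j$. It therefore equals
$$
\kappa_j^{-1}\lambda_1\cdots\lambda_{j-1}\|P_Fa\|_2^2.
$$
Maximality of $X$ gives $\|P_Fa\|_2^2\le\kappa_j\lambda_j$, and \eqref{e:cyl} follows from Lemma \ref{l:cyl}(iii).
\end{proof}

\subsection{Contact Vectors of an Inscribed Ball}
The next lemma shows that a largest ball parallel to $F$ is held in place by at most $n+1$ supporting hyperplanes. Their normals need not lie in $F$.

\begin{lemma}\label{l:contact}
Let $F\ne\{0\}$ be a subspace of $\R^n$. Then there is an $n\times(n+1)$ matrix $U$ with columns $u_0,\dots,u_n$ such that
\begin{equation}\label{e:contact}
\sum_{k=0}^nu_k=0,\qquad\sum_{k=0}^n\|P_Fu_k\|_2=1,
\end{equation}
and
\begin{equation}\label{e:slabs}
w_K(U\veps)\le\rho(K,F)\quad\text{for all }\veps\in[-1,1]^{n+1}.
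\end{equation}
\end{lemma}
\begin{proof}
Let $\rho=\rho(K,F)$ and $z+\rho B_F\subset K$. The continuous function
$$
g(u):=h_K(u)-\ip zu-\rho\|P_Fu\|_2
$$
is nonnegative. Let $Z$ be its zero set on the unit sphere. Suppose that $0\notin\co(Z)$. Then some $v$ satisfies $\ip vu<0$ on an open neighborhood of $Z$ in the sphere, and $g$ is bounded away from zero outside this neighborhood. So for small $t>0$ we have $g(u)-t\ip vu>0$ on the whole sphere. This places $z+tv+\rho B_F$ in the interior of $K$ and contradicts the maximality of $\rho$.

By Carath\'eodory's theorem there are thus vectors $u_0,\dots,u_n$, not all zero, with $\sum_ku_k=0$ and $g(u_k)=0$. Summing the latter equations yields
$$
\sum_kh_K(u_k)=\rho\sum_k\|P_Fu_k\|_2.
$$
The functions $y_k(x):=h_K(u_k)-\ip{u_k}x$ are nonnegative on $K$, and their sum is the constant $\sum_kh_K(u_k)$. Evaluation at an interior point shows that this constant is positive. Hence we can multiply all $u_k$ by a common positive factor to obtain \eqref{e:contact}, and then $\sum_ky_k=\rho$.

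For $\veps\in[-1,1]^{n+1}$ it follows that $|\sum_k\veps_ky_k|\le\rho$ on $K$. Since the linear part of $\sum_k\veps_ky_k(x)$ is $-\ip{U\veps}x$, this proves \eqref{e:slabs}.
\end{proof}

\subsection{Radii of a Symmetrized Basis}
We identify a basis $\Phi=\{\varphi_k\}_{k=1}^n$ with the matrix having these columns. Then $K_\Phi=\{\Phi x:\|x\|_1\le1\}$, and this body is determined up to an orthogonal map by the Gram matrix $\Gamma=\Phi^T\Phi$. Every positive definite matrix is the Gram matrix of a basis.

\begin{lemma}\label{l:basis}
Let $\Phi$ be a basis of $\R^n$ with Gram matrix $\Gamma$. Then
\begin{equation}\label{e:outer}
R_j(K_\Phi)^2\ge\frac1n\sum_{l=i}^n\lambda_l(\Gamma).
\end{equation}
If $\dim F=i$ and $M_F:=\Phi^{-1}P_F\Phi^{-T}$, then
\begin{equation}\label{e:inner}
\rho(K_\Phi,F)^{-2}=\max_{0\ne x\in\Phi^{-1}F}\frac{\|x\|_1^2}{\ip{\Gamma x}x}=\max_{\sigma\in\{\pm1\}^n}\ip{M_F\sigma}\sigma.
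\end{equation}
Moreover, $M_F\Gamma M_F=M_F$, $\tr(M_F\Gamma)=i$, and $0\preceq M_F\preceq\Gamma^{-1}$.
\end{lemma}
\begin{proof}
By symmetry, all balls may be centered at the origin. If $\dim L=j$, then
$$
R(P_LK_\Phi)^2=\max_k\|P_L\varphi_k\|_2^2\ge\tfrac1n\tr(P_L\Phi\Phi^T).
$$
The trace is at least the sum of the $j$ smallest eigenvalues of $\Phi\Phi^T$, which are those of $\Gamma$. This gives \eqref{e:outer}.

The inclusion $\rho B_F\subset K_\Phi$ means that $\rho\|\Phi^{-1}y\|_1\le1$ for all $y\in B_F$. This is the first equality in \eqref{e:inner}, and the second follows from
$$
\max_{y\in B_F}\|\Phi^{-1}y\|_1=\max_\sigma\max_{y\in B_F}\ip y{\Phi^{-T}\sigma}=\max_\sigma\|P_F\Phi^{-T}\sigma\|_2.
$$
The last three assertions restate $P_F^2=P_F$, $\tr P_F=i$, and $0\preceq P_F\preceq I$.
\end{proof}

\section{Comparison of the radii for general bodies}\label{sec:gen}

\subsection{The Order of the Quotient}
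We start with the known lower bound.

\begin{example}\label{ex:simplex}
Let $\Delta=\co\{e_0,\dots,e_n\}\subset\R^{n+1}$, regarded as a body in its affine hull, and let $\one$ be the all-ones vector. If $L\subset\one^\perp$ has dimension $j$, then $\sum_kP_Le_k=0$ and $\sum_k\|P_Le_k\|_2^2=j$. So the mean squared distance of the points $P_Le_k$ from any center is at least $j/(n+1)$, and $R_j(\Delta)^2\ge j/(n+1)$.

For the inner radius we follow Ball \cite{ball}. Suppose that $z+\rho B_F\subset\Delta$, where $F\subset\one^\perp$ has dimension $i$, and put $v_k=P_Fe_k$. Then $z_k\ge\rho\|v_k\|_2$, so $\|z\|_2^2\ge i\rho^2$. Using $\sum_kv_k=0$ and $\sum_kz_k=1$, we get
$$
i\rho=\rho\sum_k\ip{v_k}{e_k-z}\le\sum_kz_k\|e_k-z\|_2\le\Big(\sum_kz_k\|e_k-z\|_2^2\Big)^{1/2}.
$$
The last sum equals $1-\|z\|_2^2\le1-i\rho^2$. Hence $r_i(\Delta)^2\le1/(i(i+1))$, and
$$
Q(n,i)\ge R_j(\Delta)/r_i(\Delta)\ge T(n,i).
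$$
\end{example}

Let $s_n$ be Steinhagen's constant, which is $\sqrt n$ for odd $n$ and $(n+1)/\sqrt{n+2}$ for even $n$. The case $j=1$ of the following theorem is Steinhagen's inequality.

\begin{theorem}\label{t:order}
For every convex body $K\subset\R^n$ and every $1\le i\le n$,
$$
\frac{R_j(K)}{r_i(K)}\le\sqrt{\kappa_j}\,s_n\le\sqrt{e\,j(n+1)}.
$$
\end{theorem}
\begin{proof}
Take $F$ from Proposition \ref{p:cyl}, and then $U$ from Lemma \ref{l:contact}. Put
$$
\alpha:=\max_{\veps\in\{\pm1\}^{n+1}}\|P_FU\veps\|_2.
$$
Since $\rho(K,F)\le r_i(K)$, the inequalities \eqref{e:cyl} and \eqref{e:slabs} give
\begin{equation}\label{e:first}
\alpha R_j(K)\le\sqrt{\kappa_j}\;r_i(K).
\end{equation}

Let $\veps$ be uniformly distributed on the sign vectors with $|\sum_k\veps_k|\le1$. Expanding $(\sum_k\veps_k)^2$ shows that $\Eb\,\veps_k\veps_l=-\theta$ for $k\ne l$, where $\theta=1/n$ for odd $n$ and $\theta=1/(n+1)$ for even $n$. By \eqref{e:contact} and the Cauchy--Schwarz inequality,
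$$
\alpha^2\ge\Eb\|P_FU\veps\|_2^2=(1+\theta)\sum_k\|P_Fu_k\|_2^2\ge\frac{1+\theta}{n+1}=\frac1{s_n^2}.
$$
Together with \eqref{e:first}, this proves the first inequality. The second holds as $\kappa_j<ej$ and $s_n^2<n+1$.
\end{proof}

\subsection{The Leading Constant}
When $j$ is large but $j=o(n)$, Theorem \ref{t:order} misses the simplex by a factor tending to $\sqrt e$. To remove it, we distinguish according to the size of $\alpha$. If $\alpha$ is large, \eqref{e:first} is already strong enough. If $\alpha$ is small, the contact vectors cannot concentrate near a subspace of low dimension, and we can combine them into $j$ mutually orthogonal directions in which $K$ is thin. For this we need the following result.

\begin{theorem}[{\cite[Theorem 1.4]{bp}}]\label{t:bp}
Let $V$ be a finite dimensional Euclidean space, let $v_1,\dots,v_p\in V$ satisfy $\sum_kv_kv_k^T=I_V$, and let $A$ be a positive semidefinite operator on $V$. Then there is $x\in V$ with $|\ip x{v_k}|\le1$ for all $k$ and $\ip{Ax}x\ge\tr A$.
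\end{theorem}

\begin{theorem}\label{t:asym}
For every convex body $K\subset\R^n$ and every $1\le i\le n$,
$$
\frac{R_j(K)}{r_i(K)}\le\sqrt{j(n+1)}+\sqrt{\tfrac\pi2(j-1)\kappa_j}\le\sqrt{j(n+1)}+2.1\,j.
$$
\end{theorem}
\begin{proof}
We keep $F$, $U$, and $\alpha$ from the proof of Theorem \ref{t:order}, and put $b:=\sqrt{\pi(j-1)/2}$. We claim that
\begin{equation}\label{e:second}
(1-\alpha b)R_j(K)\le\sqrt{j(n+1)}\;r_i(K).
\end{equation}
Adding $b$ times \eqref{e:first} to \eqref{e:second} then proves the theorem, as $\sqrt{\pi e/2}<2.1$. In proving the claim we may assume that
$$
\eta:=\frac{1-\alpha b}{\sqrt{n+1}}>0.
$$

We first show that every subspace $W\subset\R^n$ with $\dim W\le j-1$ satisfies
\begin{equation}\label{e:spread}
\sum_k\dist(u_k,W)^2\ge\eta^2.
\end{equation}
Let $G=P_FW$, and let $g$ be a standard Gaussian vector in $G$. Choose signs $\veps_k$ with $\veps_k\ip g{u_k}\ge0$. Since $g\in F$,
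$$
\sum_k|\ip g{u_k}|=\ip g{P_FU\veps}\le\alpha\|g\|_2.
$$
Taking expectations gives $\sqrt{2/\pi}\sum_k\|P_Gu_k\|_2\le\alpha\sqrt{j-1}$, that is, $\sum_k\|P_Gu_k\|_2\le\alpha b$. Moreover,
$$
\dist(u_k,W)\ge\dist(P_Fu_k,G)\ge\|P_Fu_k\|_2-\|P_Gu_k\|_2.
$$
By \eqref{e:contact} we obtain $\sum_k\dist(u_k,W)\ge1-\alpha b$, and the Cauchy--Schwarz inequality yields \eqref{e:spread}.

Next, we construct mutually orthogonal vectors $a_1,\dots,a_j$ with
\begin{equation}\label{e:orth}
\|a_l\|_2\ge\eta\quad\text{and}\quad w_K(a_l)\le r_i(K).
\end{equation}
Suppose that $a_1,\dots,a_s$ have been found, where $0\le s\le j-1$. Let $\Pi$ be the orthogonal projection of $\R^{n+1}$ onto
$$
V:=\{\veps\in\R^{n+1}:\ip{U\veps}{a_l}=0\text{ for }l=1,\dots,s\}.
$$
The range $W$ of $U(I-\Pi)$ has dimension at most $s$, and the $k$th column of $U\Pi$ differs from $u_k$ by an element of $W$. So $\tr(\Pi U^TU\Pi)\ge\eta^2$ by \eqref{e:spread}.

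We apply Theorem \ref{t:bp} in $V$ with $v_k=\Pi e_k$ and $A=\Pi U^TU\Pi$. It provides $\veps\in V\cap[-1,1]^{n+1}$ with $\|U\veps\|_2\ge\eta$. The vector $a_{s+1}:=U\veps$ is orthogonal to its predecessors, and it satisfies \eqref{e:orth} because of \eqref{e:slabs}.

Finally, let $L$ be the span of $a_1,\dots,a_j$. By \eqref{e:orth}, $P_LK$ lies in a $j$-dimensional cube with half side length $r_i(K)/\eta$. Therefore $R_j(K)\le\sqrt j\,r_i(K)/\eta$, which is \eqref{e:second}.
\end{proof}

\begin{corollary}\label{c:simplex}
For all $1\le i\le n$,
$$
1\le\frac{Q(n,i)}{T(n,i)}\le\min\left\{\frac3{\sqrt2},\ \frac{n+1}i\Big(1+2.1\sqrt{\frac j{n+1}}\Big)\right\}.
$$
Consequently, $Q(n,i)=(1+o(1))\sqrt{jn}$ if $j=o(n)$, and the regular simplex is asymptotically extremal in this range.
\end{corollary}
\begin{proof}
The lower bound is Example \ref{ex:simplex}. The second upper bound follows from Theorem \ref{t:asym} and $T(n,i)\ge i\sqrt{j/(n+1)}$.

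Suppose that $Q(n,i)^2>\frac92T(n,i)^2$, and put $\omega=\sqrt{i/(i+1)}\in[2^{-1/2},1]$. From \eqref{e:pp} and from Theorem \ref{t:order}, respectively, we get
$$
\frac j{n+1}<\frac2{9\omega^2}\qquad\text{and}\qquad\frac i{n+1}<\omega\sqrt{\frac{2e}9}<\frac{7\omega}9.
$$
Adding these gives $1<2/(9\omega^2)+7\omega/9$. This is impossible, because the right hand side is convex in $\omega$ and at most one at both ends of $[2^{-1/2},1]$.
\end{proof}

\section{Comparison of the radii for symmetric bodies}\label{sec:sym}
For an orthonormal basis $\Phi$, the body $K_\Phi$ is the regular cross-polytope, and its inner radius $r_i=1/\sqrt i$ is attained in the span of any $i$ basis vectors. We perturb $\Phi$ so that subfamilies cease to be scalable in their spans, which lowers the inradii of the corresponding sections. Two things must be checked: no other section takes over, and $R_j$ decreases more slowly than $r_i$.

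\subsection{Flattening the Cross-Polytope}
Consider a basis $\Phi$ with Gram matrix
\begin{equation}\label{e:flat}
\Gamma=I-\beta\one\one^T,\qquad0<\beta<1/n.
\end{equation}
Then $K_\Phi$ is a regular cross-polytope compressed along the normal of a facet. In dimension three an explicit value of $\beta$ works.

\begin{example}\label{ex:3}
For $n=3$ and $\beta=1/8$ we have $R_2(K_\Phi)^2\ge9/16$ and $r_2(K_\Phi)^2\le3/8$. Hence $\Qs(3,2)\ge\sqrt{3/2}$, whereas \eqref{e:conj} predicts $\sqrt{4/3}$.
\end{example}
\begin{proof}
Here $\Gamma^{-1}=I+\frac15\one\one^T$. Let $v$ be a unit vector, $t=\Phi^Tv$, and $\mu=\min_k|t_k|$. Write $t=\mu\sigma+q$ with $\sigma\in\{\pm1\}^3$ and $\sigma_kq_k\ge0$ for all $k$. The entries of $\Gamma^{-1}\sigma$ have the same signs as those of $\sigma$, so
$$
1=\ip{\Gamma^{-1}t}t\ge\mu^2\ip{\Gamma^{-1}\sigma}\sigma\ge\tfrac{16}5\mu^2.
$$
Thus some $\varphi_k$ has squared distance at least $\frac78-\frac5{16}=\frac9{16}$ from the line $\R v$. This proves the first bound.

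For the second, let $F=v^\perp$, $y=\Phi^{-1}v$, and $s=\ip y\one$, where we may assume $s\ge0$. Then $\|y\|_2^2=1+s^2/8$ and $M_F=\Gamma^{-1}-yy^T$. By \eqref{e:inner} we need a sign vector with $\ip{M_F\sigma}\sigma\ge8/3$. Put $h=\sqrt{8/15}$. If $s\le2h$, then $\sigma=\one$ gives $\frac{24}5-s^2\ge\frac83$.

Let $s>2h$. The numbers $z_k=\ip y{\one-2e_k}=s-2y_k$ satisfy
$$
\sum_kz_k=s,\qquad\sum_k\Big(z_k-\frac s3\Big)^2=4-\frac56s^2<\frac{20}9.
$$
The second identity forces $s\le3h$, so $\min_kz_k\le h$. Among three numbers with sum zero, no square exceeds two thirds of the sum of the squares. Hence $|z_k-s/3|<\sqrt{40/27}=5h/3$, and $\min_kz_k>-h$. So $|z_k|\le h$ for some $k$, and $\sigma=\one-2e_k$ gives $\frac{16}5-z_k^2\ge\frac83$.
\end{proof}

A small compression has the same effect in all nontrivial cases.

\begin{theorem}\label{t:all}
Let $2\le i\le n-1$, and let $\Phi$ have the Gram matrix \eqref{e:flat}. If $\beta>0$ is sufficiently small, then
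$$
\frac{R_j(K_\Phi)}{r_i(K_\Phi)}>\sqrt{\frac{ij}n}.
$$
Consequently, \eqref{e:conj} holds only for $i=1$ and $i=n$.
\end{theorem}
\begin{proof}
The constants in the $O$-terms below depend only on $n$. We claim that every $i$-dimensional subspace $F$ satisfies
\begin{equation}\label{e:firstorder}
\rho(K_\Phi,F)^{-2}\ge i+\beta i^2-O(\beta^2).
\end{equation}
Let $\Pi$ be the orthogonal projection onto $\Phi^{-1}F$.

Suppose first that $|\Pi_{kl}|\ge\beta i^2/2$ for some $k\ne l$. Fix signs $\sigma_k,\sigma_l$ with $\sigma_k\sigma_l\Pi_{kl}=|\Pi_{kl}|$, and choose the other signs independently and uniformly. Then $\Eb\ip{\Pi\sigma}\sigma=i+2|\Pi_{kl}|$, so some $x=\Pi\sigma$ has $\|x\|_2^2\ge i+\beta i^2$. Since $\|x\|_1\ge\ip x\sigma=\|x\|_2^2$ and $\ip{\Gamma x}x\le\|x\|_2^2$, the claim follows from \eqref{e:inner}.

Otherwise, for every $k$,
$$
\Pi_{kk}(1-\Pi_{kk})=\sum_{l\ne k}\Pi_{kl}^2=O(\beta^2),
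$$
so each $\Pi_{kk}$ is within $O(\beta^2)$ of $0$ or $1$. As $\tr\Pi=i$, for small $\beta$ exactly $i$ of them are close to $1$. Let $\chi$ be the indicator vector of these $i$ indices, and put $x=\Pi\chi$. From $\|(I-\Pi)e_k\|_2^2=1-\Pi_{kk}$ we get $\|\chi-x\|_2=O(\beta)$. Therefore,
$$
\|x\|_1\ge\ip x\chi=\|x\|_2^2=i-\|\chi-x\|_2^2=i-O(\beta^2).
$$
Also $\ip x\one=i+O(\beta)$, so that $\ip{\Gamma x}x=i-\beta i^2+O(\beta^2)$. Again \eqref{e:inner} yields \eqref{e:firstorder}.

The eigenvalues of $\Gamma$ are $1,\dots,1,1-\beta n$, so $R_j(K_\Phi)^2\ge(j-\beta n)/n$ by \eqref{e:outer}. Combining this with \eqref{e:firstorder}, we arrive at
$$
\frac{R_j(K_\Phi)^2}{r_i(K_\Phi)^2}\ge\frac{ij}n\Big(1+\beta\,\frac{ij-n}j-O(\beta^2)\Big).
$$
Since $ij-n=(i-1)(j-1)>0$, the theorem follows.
\end{proof}

\subsection{Kolmogorov and Bernstein Widths}\label{ss:widths}
The gain in Theorem \ref{t:all} depends on $n$ and need not make up for the factor $j/n$. To violate \eqref{e:mh} we use a perturbation whose entries have mixed signs, so that it has little effect on the spectrum of $\Gamma$.

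\begin{theorem}\label{t:mh}
If $i\ge2$ and $n\ge2^{23}i$, then some symmetric convex body $K\subset\R^n$ satisfies
$$
R_j(K)>(1+10^{-7})\sqrt i\;r_i(K).
$$
In particular, for every $m\ge1$ there is a symmetric convex body in a Euclidean space with $d_m(K)>(1+10^{-7})\sqrt{m+1}\,b_m(K)$.
\end{theorem}

The proof rests on two lemmas. We write $\|\cdot\|_\op$ for the operator norm, $\|\cdot\|_*$ for the nuclear norm, and $\diag M$ for the diagonal part of $M$. The first lemma says that a section with inradius close to $1/\sqrt i$ has an almost diagonal matrix $M_F$.

\begin{lemma}\label{l:signs}
Let $\Phi$ be a unit norm basis of $\R^N$ with $\|\Gamma-I\|_\op\le1/10$, and let $\dim F=i$. Then
$$
\rho(K_\Phi,F)^{-2}\ge i+\tfrac15\|M_F-\diag M_F\|_*.
$$
\end{lemma}
\begin{proof}
Put $M=M_F$ and $M_0=M-\diag M$. Choose a symmetric matrix $W$ with $\|W\|_\op\le1$ and $\tr(M_0W)=\|M_0\|_*$. The symmetric matrix
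$$
E:=\Gamma-I+\tfrac15(W-\diag W)
$$
has zero diagonal, and $\|E\|_\op\le1/2$.

As in \cite{kri}, let $C$ have the entries $C_{kl}=\sin(\pi E_{kl}/2)$. The $q$th entrywise power of $E$ is a principal submatrix of its $q$th tensor power, so it has norm at most $2^{-q}$. The sine series now gives $\|C\|_\op\le\sinh(\pi/4)<1$. Hence there is a centered Gaussian vector with covariance $I+C$. Its sign vector $\sigma$ satisfies $\Eb\,\sigma_k\sigma_l=\frac2\pi\arcsin C_{kl}=E_{kl}$ for $k\ne l$. Therefore,
$$
\Eb\ip{M\sigma}\sigma=\tr\big(M(I+E)\big)=\tr(M\Gamma)+\tfrac15\tr(M_0W)=i+\tfrac15\|M_0\|_*,
$$
and the assertion follows from \eqref{e:inner}.
\end{proof}

The second lemma says that $M_F$ cannot be almost diagonal if the basis splits into at most $i/2$ groups, within which no pair of vectors is orthogonal.

\begin{lemma}\label{l:blocks}
In the setting of Lemma \ref{l:signs}, suppose that $\{1,\dots,N\}$ is partitioned into $t\le i/2$ blocks of even size. Let $0<\gamma\le1/100$, and assume that $|\Gamma_{kl}|\ge\gamma$ whenever $k\ne l$ lie in the same block. Then
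$$
\|M_F-\diag M_F\|_*\ge\frac{\gamma i}{10}.
$$
\end{lemma}
\begin{proof}
Put $M=M_F$, $D=\diag M$, and $M_0=M-D$, and let $\delta_k=M_{kk}$. By Lemma \ref{l:basis} and $\frac9{10}I\preceq\Gamma\preceq\frac{11}{10}I$,
\begin{equation}\label{e:D}
0\le\delta_k\le\|M\|_\op\le\frac{10}9,\qquad\sum_k\delta_k\ge\frac{10}{11}\,i.
\end{equation}
We estimate the nuclear norm of $Z:=D-D\Gamma D$ from both sides. From $M=M\Gamma M$ we get $Z=-M_0+M_0\Gamma M+D\Gamma M_0$, and hence
\begin{equation}\label{e:Zup}
\|Z\|_*\le\Big(1+2\cdot\frac{11}{10}\cdot\frac{10}9\Big)\|M_0\|_*=\frac{31}9\|M_0\|_*.
\end{equation}

For the lower bound, order each block by decreasing $\delta_k$. Pair the first index with the second, the third with the fourth, and so on. Consider a pair $(k,l)$ with $\delta_k\ge\delta_l$, and let $\nu$ be the nuclear norm of the corresponding $2\times2$ principal submatrix of $Z$. Then
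$$
\nu\ge|Z_{ll}|=|\delta_l-\delta_l^2|\qquad\text{and}\qquad\nu\ge2|Z_{kl}|\ge2\gamma\delta_l^2.
$$
Together these give $\delta_l\le\nu+\nu/(2\gamma)$.

In each block, the sum of $2\delta_l$ over the second members of the pairs is at least the sum of all $\delta_k$ in the block minus the largest one. Moreover, the nuclear norms of disjoint principal submatrices of $Z$ add up to at most $\|Z\|_*$. With \eqref{e:D} and $t\le i/2$ we obtain
$$
\|Z\|_*\ge\frac\gamma{1+2\gamma}\Big(\frac{10}{11}\,i-\frac{10}9\,t\Big)\ge\frac{35}{99}\cdot\frac{\gamma i}{1+2\gamma}.
$$
Comparison with \eqref{e:Zup} yields $\|M_0\|_*\ge\frac{35}{341}\cdot\frac{\gamma i}{1+2\gamma}\ge\frac{\gamma i}{10}$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{t:mh}}]
Put $p=2^{24}$, $t=\lfloor i/2\rfloor$, and $N=tp$, so that $i\le N\le n$. Let $H$ be the $24$th tensor power of $\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$. This is a symmetric $p\times p$ matrix with entries $\pm1$ and $\|H\|_\op=4096$. Let $S$ be block diagonal with $t$ blocks equal to $H-\diag H$, so that $\|S\|_\op\le4097$. We define
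$$
\Gamma:=I+\gamma S,\qquad\gamma:=\frac1{40970}.
$$
Then $\Gamma$ is the Gram matrix of a unit norm basis $\Phi$ of $\R^N$ which satisfies the assumptions of both lemmas. As these apply to every $i$-dimensional subspace,
$$
r_i(K_\Phi)^{-2}\ge i\Big(1+\frac\gamma{50}\Big)\ge i\,(1+4.8\cdot10^{-7}).
$$
On the other hand, $\tr\Gamma=N$ and $i-1\le2t$, so \eqref{e:outer} gives
$$
d_{i-1}(K_\Phi)^2\ge1-\frac{11(i-1)}{10N}\ge1-\frac{2.2}p\ge1-1.4\cdot10^{-7}.
$$
It follows that $d_{i-1}(K_\Phi)>(1+10^{-7})\sqrt i\,r_i(K_\Phi)$, which proves the theorem if $n=N$.

For $n>N$, let $K=K_\Phi\times\eta B$, where $B$ is the unit ball of $\R^{n-N}$ and $\eta>0$. Projecting an approximating subspace onto $\R^N$ shows that $d_{i-1}(K)\ge d_{i-1}(K_\Phi)$. If $\rho B_F\subset K$ with $\dim F=i$ and $\rho>\eta$, then the projection of $\rho B_F$ onto $\R^N$ is an $i$-dimensional ellipsoid in $K_\Phi$ with all semiaxes at least $\sqrt{\rho^2-\eta^2}$. Thus $r_i(K)^2\le r_i(K_\Phi)^2+\eta^2$, and a sufficiently small $\eta$ completes the proof.
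\end{proof}

\begin{remark}\label{r:frames}
(a) We have not optimized the numbers in Theorem \ref{t:mh}; the point is that they do not depend on $i$. Together with Pukhov's inequality, the theorem shows that for every $i\ge2$,
$$
1+10^{-7}<\sup_n\frac{\Qs(n,i)}{\sqrt i}\le\sqrt e.
$$

(b) The polar of a symmetric body satisfies $r_l(K^\circ)=1/R_l(K)$ for all $l$, so $\Qs(n,i)=\Qs(n,j)$. Hence Theorem \ref{t:mh} also gives $\Qs(n,i)>(1+10^{-7})\sqrt j$ for $j\ge2$ and $n\ge2^{23}j$. Likewise, Theorem \ref{t:all} shows that for $2\le i\le n-1$ neither the regular cross-polytope nor the cube is even a local maximizer of the quotient.

(c) Taking $F=\R^N$ in Lemma \ref{l:signs}, we see that a unit norm basis with $\|\Gamma-I\|_\op\le1/10$ satisfies
$$
\min_{\|v\|_2=1}\max_k|\ip v{\varphi_k}|\le\Big(N+\tfrac15\big\|\Gamma^{-1}-\diag(\Gamma^{-1})\big\|_*\Big)^{-1/2}.
$$
The nuclear norm vanishes precisely when $\Phi$ is scalable, so this is a local quantitative form of \cite[Theorem 4.4]{ckopw}.
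\end{remark}

\end{document}
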